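\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[hscale=0.72,vscale=0.78,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\hT}{\widehat T}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\coker}{coker}

\title[The complex Plateau problem by integration by parts]
{Smoothness in the complex Plateau problem\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of de Fernex's criterion for a strongly pseudoconvex
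Calabi--Yau CR manifold of dimension at least five to bound a variety with
smooth normalization. The original proof uses Nash transformations and a case of
the Zariski--Lipman conjecture that rests on resolution of singularities and
mixed Hodge theory. We replace these with one integration by parts and Lelong's
lower bound for the volume of an analytic set. We also prove the criterion for
hypersurfaces, including those with three-dimensional boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected strongly pseudoconvex CR manifold of dimension
$2n-1\ge3$ lying on the boundary of a bounded strongly pseudoconvex domain
$D\subset\CC^N$. By the work of Harvey and Lawson \cite{HL75} (see also
\cite{LY98}), $M$ bounds a unique analytic variety $V\subset D$, its \emph{Stein
filling}, which is regular at the boundary and has finitely many singular
points. The regularity question in the complex Plateau problem is how to decide,
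from $M$ alone, whether the normalization of $V$ is smooth.

For hypersurfaces of dimension $n\ge3$, Yau \cite{Yau81} gave an answer in terms
of Kohn--Rossi cohomology. A different approach was begun by Du and Yau
\cite{DY12} for $n=2$ and carried to higher dimensions by Du, Gao and Yau
\cite{DGY16}. It is based on the number
\[
g^{(\wedge^n1)}(M):=\dim\coker\big(\wedge^n\Gamma_h(M,\hT(M)^*)\to
\Gamma_h(M,\wedge^n\hT(M)^*)\big),
\]
where $\hT(M)$ is the holomorphic tangent bundle of $M$ and $\Gamma_h$ stands
for holomorphic cross sections. Its vanishing was shown to detect smoothness in
the Calabi--Yau case with $n=3$ in \cite{DGY16}, and for hypersurfaces with
$n\ge3$ in \cite{Du}. De Fernex \cite{dF} then obtained the following two
theorems, in which $M$ and $V$ are as above.

\begin{introtheorem}\label{th:CY}
Suppose that $n\ge3$ and that $M$ is Calabi--Yau. Then $g^{(\wedge^n1)}(M)=0$ if
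and only if the normalization of $V$ is smooth.
\end{introtheorem}

\begin{introtheorem}\label{th:hyp}
Suppose that $n\ge2$ and $N=n+1$. Then $g^{(\wedge^n1)}(M)=0$ if and only if $V$
is smooth.
\end{introtheorem}

Our aim is to give simpler proofs of these results. In \cite{dF}, Nash
transformations are used to show that the normalization has locally free tangent
sheaf, and smoothness is deduced from known cases of the Zariski--Lipman
conjecture \cite{Lip65}. The depth lies in this last step. For
Theorem~\ref{th:CY} it is a theorem of van Straten and Steenbrink \cite{vSS85},
who lift vector fields to a suitable resolution of singularities and extend
$1$-forms to it by mixed Hodge theory. For Theorem~\ref{th:hyp} it is
K\"allstr\"om's theorem on complete intersections \cite{Kal11}, combined with
Artin approximation.

We use none of these results. If the invariant vanishes, then dividing by a
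volume form produces a holomorphic coframe $\alpha_1,\dots,\alpha_n$ on a
punctured neighborhood of any singular point $z=0$. The dual vector fields
vanish at that point, so the coframe has size at least $c/|z|$ in every
direction. By Lelong's volume bound, this makes the integral
\[
\int\sum_j i\alpha_j\wedge\bar\alpha_j\wedge(\ddb\log|z|^2)^{n-1}
\]
diverge. But for $n\ge3$ an integration by parts shows that it converges
(Lemma~\ref{lem:key}).

The plan of setting the vanishing of vector fields against a bound on the dual
forms comes from \cite{vSS85}, and Lemma~\ref{lem:key} can also be deduced from
the extension theorem proved there. Our integration by parts is a variant of the
Lelong--Jensen formula for plurisubharmonic currents \cite{Sko82,Dem}. What
appears to be new is the observation that this calculation, applied to a
$1$-form defined only off the singular point, suffices to prove smoothness. The
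case $n=2$ of Theorem~\ref{th:hyp} needs a separate argument of a few lines. It
amounts to the hypersurface case of the Zariski--Lipman conjecture, due to
Scheja and Storch \cite{SS72}, and we claim no novelty for it.

The passage from $M$ to its filling follows the idea of \cite{DGY16}. We include
proofs, so that no lemma of \cite{DGY16} or \cite{dF} is assumed. We do not
revisit the further results of \cite{dF} on complete intersection surfaces and
on links of singularities.

\section{Preliminaries}

We fix notation and state the general theorems to be used. For CR geometry we
refer to \cite{Tan75,Bog91}.

The set $V\cup M$ is compact, and near $M$ it is a $C^\infty$ submanifold of
$\CC^N$ with strongly pseudoconvex boundary $M$. The variety $V$ is Stein. It is
irreducible, since each of its components must meet a connected collar of $M$.
We write $X$ for the normalization of $V$, and $U$ for the regular locus of $X$.
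Thus $X$ is a normal Stein space which coincides with $V$ near $M$, the manifold
$U$ is connected, and $X\setminus U$ is finite. As $X$ is normal and $n\ge2$, a
holomorphic function on a punctured neighborhood of a point of $X$ extends
across that point. We put $\Omega_X^{[p]}:=(\Omega_X^p)^{**}$.

The bundle $\hT(M)=\CC T(M)/T_{0,1}(M)$ is the restriction to $M$ of the bundle
of $(1,0)$-vectors on $U\cup M$. Near any point of $M$, some $n$ of the
coordinates of $\CC^N$ identify $U\cup M$ with the closed pseudoconvex side of a
real hypersurface in $\CC^n$. In such coordinates, a \emph{holomorphic cross
section} of $\wedge^p\hT(M)^*$ has the form $\sum_{|I|=p}a_I\,dz_I$, where the
$a_I$ are $C^\infty$ CR functions. For brevity, global holomorphic cross
sections will be called \emph{CR $p$-forms}. The manifold $M$ is
\emph{Calabi--Yau} if it has a CR $n$-form without zeros. The condition
$g^{(\wedge^n1)}(M)=0$ says that every CR $n$-form is a finite sum of wedge
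products of CR $1$-forms.

Besides Cartan's Theorems A and B and the embedding theorem for Stein manifolds,
we need the following facts.

\smallskip\noindent
\emph{Lewy's theorem} \cite[Chapters 14--15]{Bog91}. A $C^\infty$ CR function on
a strongly pseudoconvex hypersurface in $\CC^n$, $n\ge2$, is locally the
boundary value of a unique holomorphic function on the pseudoconvex side, smooth
up to the hypersurface.

\smallskip\noindent
\emph{Hartogs' theorem} \cite[Chapter I]{BS76}. Let $\mathcal F$ be a reflexive
coherent sheaf on a normal Stein space of pure dimension at least $2$. Any
section of $\mathcal F$ defined outside a compact set agrees, outside a larger
compact set, with a global section.

\smallskip\noindent
\emph{Lelong's inequality} \cite[Chapter III]{Dem}. If $Y$ is an analytic set of
pure dimension $n$ through $0\in\CC^m$, then for all small $r>0$
\begin{equation}\label{eq:lelong}
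\int_{Y_{\mathrm{reg}}\cap\{|z|<r\}}(\ddb|z|^2)^n\ \ge\ (2\pi r^2)^n.
\end{equation}

\smallskip\noindent
\emph{The collar theorem} \cite{HN94,HN24}. A complex manifold with $C^\infty$
strongly pseudoconvex boundary, compact or not, is the closure of a smoothly
bounded domain in a larger complex manifold.

\smallskip
Applying the collar theorem to $U\cup M$, we can enlarge $X\cup M$ to a normal
Stein space $X'$ with no new singular points. Indeed, let $\rho$ be a strictly
plurisubharmonic defining function near $M$, and put
$X'=X\cup\{\rho<\epsilon\}$ for a small $\epsilon>0$. A compact irreducible
analytic subset of $X'$ of positive dimension would lie in $X$, by the maximum
principle, and this is impossible as $X$ is Stein. A strongly pseudoconvex space
without such subsets is Stein \cite{Nar62}. The space $X'$ plays no part in the
main implication of Theorem~\ref{th:CY}, from the vanishing of the invariant to
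smoothness.

Finally, if $\eta$ is a $(p,0)$-form on an $n$-dimensional complex manifold and
$\theta_1,\dots,\theta_{n-p}$ are semipositive $(1,1)$-forms, then
\begin{equation}\label{eq:pos}
i^{p^2}\eta\wedge\bar\eta\wedge\theta_1\wedge\dots\wedge\theta_{n-p}\ge0.
\end{equation}
To see this, write each $\theta_j$ at a point as a sum of terms
$i\lambda\wedge\bar\lambda$ with $\lambda$ of type $(1,0)$.

\section{Proofs of Theorems \ref{th:CY} and \ref{th:hyp}}

The first three lemmas reduce both theorems to a question about a punctured
neighborhood of one point.

\begin{lemma}\label{lem:ext}
Every CR $p$-form on $M$ is the boundary value of a unique holomorphic $p$-form
on $U$ that is smooth up to $M$. This form is the restriction of a global
section of $\Omega_X^{[p]}$.
\end{lemma}

\begin{proof}
Lewy's theorem extends the local coefficients $a_I$. By its uniqueness
statement, the resulting forms glue on a collar of $M$ in $X$. The complement of
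the collar is compact, so Hartogs' theorem gives a global section of
$\Omega_X^{[p]}$ with the required boundary value. Two extensions agree near
$M$, and hence on the connected manifold $U$.
\end{proof}

\begin{lemma}\label{lem:easy}
If $X$ is smooth, then $g^{(\wedge^n1)}(M)=0$.
\end{lemma}

\begin{proof}
Let $(f_1,\dots,f_m)$ embed the Stein manifold $X'$ in $\CC^m$. The $n$-forms
$df_I=df_{i_1}\wedge\dots\wedge df_{i_n}$ have no common zero, so by Cartan's
Theorem B there are holomorphic $n$-vector fields $\xi_I$ on $X'$ with
$\sum_I\langle\xi_I,df_I\rangle=1$. Since $\wedge^n\hT(M)^*$ has rank one, any
CR $n$-form $\sigma$ satisfies
\[
\sigma=\sum_I\langle\xi_I,df_I\rangle\,\sigma
=\sum_I\big(\langle\xi_I,\sigma\rangle\,df_{i_1}\big)\wedge df_{i_2}\wedge\dots\wedge df_{i_n}
\]
on $M$. All the factors on the right are CR $1$-forms.
\end{proof}

\begin{lemma}\label{lem:frame}
Suppose that $g^{(\wedge^n1)}(M)=0$, and let $x\in X$. If $M$ is Calabi--Yau, or
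if $\Omega_X^{[n]}$ is free at $x$, then the cotangent bundle of some punctured
neighborhood of $x$ has a holomorphic frame $\alpha_1,\dots,\alpha_n$.
\end{lemma}

\begin{proof}
We first find a CR $n$-form $\sigma$ whose extension has no zeros on a punctured
neighborhood of $x$. If $M$ is Calabi--Yau, take $\sigma$ without zeros on $M$.
The support of the cokernel of $\sigma\colon\cO_X\to\Omega_X^{[n]}$ is then a
compact analytic subset of a Stein space, and so is finite. If instead
$\Omega_X^{[n]}$ is free at $x$, Cartan's Theorem A gives a global section of
$\Omega_{X'}^{[n]}$ generating the stalk at $x$, and we restrict it to $M$.

By hypothesis, $\sigma$ is a finite sum
$\sum_l\alpha_{l1}\wedge\dots\wedge\alpha_{ln}$ of products of CR $1$-forms. By
Lemma~\ref{lem:ext}, the same identity holds for the extensions to $U$. The
functions
\[
u_l:=\frac{\alpha_{l1}\wedge\dots\wedge\alpha_{ln}}{\sigma}
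\]
are holomorphic on a punctured neighborhood of $x$, hence extend across $x$.
Their sum is $1$, so $u_l(x)\ne0$ for some $l$. Take $\alpha_j=\alpha_{lj}$.
\end{proof}

We now work near a singular point $x\in X$, assuming that there is one. After
embedding and rescaling, a small neighborhood of $x$ becomes a closed analytic
subset $Y$ of the ball $\{|z|<2\}\subset\CC^m$, with $x=0$ and with
$Y^\circ:=Y\setminus\{0\}$ smooth. The next lemma is classical \cite{Ros63}.

\begin{lemma}\label{lem:vanish}
Every holomorphic vector field $v$ on $Y^\circ$ is, near $0$, the restriction of
a holomorphic vector field on a neighborhood of $0$ in $\CC^m$ which vanishes
at $0$.
\end{lemma}

\begin{proof}
The functions $v(z_k)$ extend to $Y$ by normality, and then to a neighborhood of
$0$ in $\CC^m$. This extends $v$ to an ambient vector field, which preserves the
ideal of $Y$ because it is tangent to $Y^\circ$. Suppose that $v(0)\ne0$, and
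choose coordinates $w$ centered at $0$ in which $v=\partial/\partial w_1$. If $f$
vanishes on $Y$, then so do all its derivatives with respect to $w_1$. By
Taylor's formula, small translations in $w_1$ therefore preserve $Y$ near $0$.
They identify the singular germ $(Y,0)$ with the germ of $Y$ at a smooth point,
which is absurd.
\end{proof}

On $\CC^m\setminus\{0\}$, set
\[
\psi:=\log|z|^2,\qquad \theta:=\ddb\psi,\qquad
\gamma:=i\partial\psi\wedge\bar\partial\psi,\qquad
\omega:=\frac{\ddb|z|^2}{|z|^2}.
\]
The forms $\theta$ and $\gamma$ are semipositive, $\theta$ is closed,
$\gamma^2=0$, and $\omega=\theta+\gamma$. The following estimate is the main
step, and the only one that requires $n\ge3$.

\begin{lemma}\label{lem:key}
If $n\ge3$, then every holomorphic $1$-form $\alpha$ on $Y^\circ$ satisfies
\[
\int_{Y^\circ\cap\{|z|\le1\}}i\alpha\wedge\bar\alpha\wedge\theta^{n-1}<\infty.
\]
\end{lemma}

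\begin{proof}
Put $h=i\alpha\wedge\bar\alpha$. Since $\alpha$ is holomorphic,
$\ddb h=d\alpha\wedge\overline{d\alpha}$. Let $\chi\ge0$ be a smooth function on
$\RR$ with compact support contained in $(-\infty,1]$. As $1<\log4$, the
function $\chi(\psi)$ has compact support on $Y^\circ$. We have
$\bar\partial\big(\chi(\psi)\gamma\big)=-\chi(\psi)\,\bar\partial\psi\wedge\theta$,
and hence
\[
\ddb\big(\chi(\psi)\gamma\big)=-\chi(\psi)\,\theta^2-\chi'(\psi)\,\gamma\wedge\theta .
\]
By \eqref{eq:pos} with $p=2$ and Stokes' theorem,
\[
0\le\int_{Y^\circ}\ddb h\wedge\chi(\psi)\gamma\wedge\theta^{n-3}
=\int_{Y^\circ}h\wedge\ddb\big(\chi(\psi)\gamma\big)\wedge\theta^{n-3}.
\]
In other words,
\begin{equation}\label{eq:ibp}
\int_{Y^\circ}\chi(\psi)\,h\wedge\theta^{n-1}\ \le\
\int_{Y^\circ}-\chi'(\psi)\,h\wedge\gamma\wedge\theta^{n-2}.
\end{equation}
Both $h\wedge\theta^{n-1}$ and $h\wedge\gamma\wedge\theta^{n-2}$ are
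nonnegative. So cutting off near the singular point, where $\chi$ increases, can
only lower the right-hand side.

To be precise, fix a smooth nonincreasing function $\tau$ that equals $1$ on
$(-\infty,0]$ and $0$ on $[1,\infty)$. For $k\ge1$ take
$\chi(t)=\tau(t)\,\tau(-t-k)$. Then $\chi=1$ on $[-k,0]$, and $-\chi'\le|\tau'|$
because the second factor is nondecreasing with values in $[0,1]$. Thus
\eqref{eq:ibp} gives
\[
\int_{Y^\circ\cap\{-k\le\psi\le0\}}h\wedge\theta^{n-1}\ \le\
\int_{Y^\circ\cap\{0\le\psi\le1\}}|\tau'(\psi)|\,h\wedge\gamma\wedge\theta^{n-2}.
\]
The right-hand side is the integral of a smooth form over a compact set, and it
does not depend on $k$. Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:CY}]
One implication is Lemma~\ref{lem:easy}. For the other, suppose that
$g^{(\wedge^n1)}(M)=0$ and that $X$ has a singular point. By
Lemma~\ref{lem:frame}, we can choose its neighborhood $Y$ so that $Y^\circ$ has
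a holomorphic coframe $\alpha_1,\dots,\alpha_n$. Let $v_1,\dots,v_n$ be the dual
vector fields, so that $dz_k=\sum_jv_j(z_k)\,\alpha_j$. By
Lemma~\ref{lem:vanish}, $v_j(z_k)=O(|z|)$. The Cauchy--Schwarz inequality then
gives a constant $C$ such that
\[
\omega=\frac1{|z|^2}\sum_k i\,dz_k\wedge d\bar z_k\ \le\ C\sum_ji\alpha_j\wedge\bar\alpha_j
\]
on $Y^\circ$ near $0$. It follows that
\[
\omega^n=\theta^n+n\,\gamma\wedge\theta^{n-1}\ \le\ n\,\omega\wedge\theta^{n-1}
\ \le\ nC\sum_ji\alpha_j\wedge\bar\alpha_j\wedge\theta^{n-1}.
\]
By Lemma~\ref{lem:key}, $\omega^n$ is integrable on $Y^\circ$ near $0$. Its
integral over $Y^\circ\cap\{|z|<r\}$ therefore tends to $0$ with $r$. But by
\eqref{eq:lelong},
\[
\int_{Y^\circ\cap\{|z|<r\}}\omega^n\ \ge\
\frac1{r^{2n}}\int_{Y^\circ\cap\{|z|<r\}}(\ddb|z|^2)^n\ \ge\ (2\pi)^n
\]
for all small $r$. This contradiction shows that $X$ is smooth.
\end{proof}

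\begin{remark}
By the second case of Lemma~\ref{lem:frame}, the proof is unchanged if the
Calabi--Yau hypothesis is replaced by the assumption that $\Omega_X^{[n]}$ is
invertible. In \cite{dF} this version is derived as a corollary.
\end{remark}

For hypersurfaces, a dimension count takes the place of Lemma~\ref{lem:key}
(cf.\ \cite{SS72}).

\begin{proof}[Proof of Theorem~\ref{th:hyp}]
A hypersurface of dimension $n\ge2$ with isolated singularities is normal, so
$X=V$, and $\Omega_X^{[n]}$ is locally generated by the Poincar\'e residue form.
One implication is again Lemma~\ref{lem:easy}. Suppose that
$g^{(\wedge^n1)}(M)=0$ and that $0$ is a singular point of $V$, with reduced
local equation $Y=\{f=0\}$ in $\CC^{n+1}$. We work with germs at $0$.

By Lemmas~\ref{lem:frame} and~\ref{lem:vanish}, there are holomorphic vector
fields $v_1,\dots,v_n$ on $(\CC^{n+1},0)$ that vanish at $0$ and restrict to a
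frame of the tangent bundle of $Y^\circ$. Consider the $1$-form
\[
\eta:=\det(v_1,\dots,v_n,\,\cdot\,)
\]
on $(\CC^{n+1},0)$. At each point of $Y^\circ$, the covectors $\eta$ and $df$
are nonzero and have the same kernel. So $df=u\eta$ at these points, for a
holomorphic function $u$ on $Y^\circ$. Extend $u$ to $Y$ by normality, and then
to $(\CC^{n+1},0)$. The coefficients of $df-u\eta$ vanish on $Y$, whence
\begin{equation}\label{eq:df}
df=u\eta+f\lambda
\end{equation}
for a holomorphic $1$-form $\lambda$.

The zero set $Z$ of $\eta$ is the locus where the $(n+1)\times n$ matrix
$(v_1,\dots,v_n)$ has rank less than $n$. In particular, $Z\cap Y=\{0\}$. The
matrices of this size with rank less than $n$ form an irreducible variety of
codimension $2$ in an affine space, so its inverse image $Z$ has dimension at
least $n-1\ge1$ at $0$. Choose a nonconstant holomorphic arc
$c\colon(\CC,0)\to(Z,0)$. By \eqref{eq:df}, the function $F=f\circ c$ solves the
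linear differential equation $F'=\lambda(c')F$, with $F(0)=0$. Hence $F=0$, and
the arc lies in $Z\cap Y=\{0\}$. This is a contradiction.
\end{proof}

\begin{remark}
A recent preprint \cite{OAI26} announces a singular normal affine surface with
free tangent sheaf. We have not checked that construction and do not use it. If
it is correct, then Theorem~\ref{th:CY} fails for $n=2$. Indeed, a small link
$M$ of a singular point of that surface has a frame $\alpha_1,\alpha_2$ of CR
$1$-forms, so it is Calabi--Yau. Every CR $2$-form is then
$(u\alpha_1)\wedge\alpha_2$ for a CR function $u$, so $g^{(\wedge^21)}(M)=0$.
\end{remark}

\begin{thebibliography}{DGY16}

\bibitem[BS76]{BS76}
C.~B\u anic\u a and O.~St\u an\u a\c sil\u a,
\emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem[Bog91]{Bog91}
A.~Boggess, \emph{CR manifolds and the tangential Cauchy--Riemann complex},
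CRC Press, 1991.

\bibitem[dF]{dF}
T.~de Fernex, \emph{Smooth solutions to the complex Plateau problem},
arXiv:1801.00503.

\bibitem[Dem]{Dem}
J.-P.~Demailly, \emph{Complex analytic and differential geometry},
online book, 2012.

\bibitem[Du]{Du}
R.~Du, \emph{Smooth solution to higher dimensional complex Plateau problem},
arXiv:1712.03820.

\bibitem[DGY16]{DGY16}
R.~Du, Y.~Gao and S.~S.-T.~Yau, \emph{On higher dimensional complex Plateau
problem}, Math. Z. \textbf{282} (2016), 389--403.

\bibitem[DY12]{DY12}
R.~Du and S.~S.-T.~Yau, \emph{Kohn--Rossi cohomology and its application to the
complex Plateau problem, III}, J. Differential Geom. \textbf{90} (2012), 251--266.

\bibitem[HL75]{HL75}
F.~R.~Harvey and H.~B.~Lawson, \emph{On boundaries of complex analytic
varieties, I}, Ann. of Math. \textbf{102} (1975), 223--290.

\bibitem[HN94]{HN94}
C.~D.~Hill and M.~Nacinovich, \emph{A collar neighborhood theorem for a complex
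manifold}, Rend. Sem. Mat. Univ. Padova \textbf{91} (1994), 23--30.

\bibitem[HN24]{HN24}
C.~D.~Hill and M.~Nacinovich, \emph{On a complex collar neighbourhood theorem},
Rend. Sem. Mat. Univ. Padova \textbf{152} (2024), 167--170.

\bibitem[K\"al11]{Kal11}
R.~K\"allstr\"om, \emph{The Zariski--Lipman conjecture for complete
intersections}, J. Algebra \textbf{337} (2011), 169--180; corrected version,
arXiv:1003.4241.

\bibitem[Lip65]{Lip65}
J.~Lipman, \emph{Free derivation modules on algebraic varieties},
Amer. J. Math. \textbf{87} (1965), 874--898.

\bibitem[LY98]{LY98}
H.~S.~Luk and S.~S.-T.~Yau, \emph{Counterexample to boundary regularity of a
strongly pseudoconvex CR submanifold: an addendum to the paper of
Harvey--Lawson}, Ann. of Math. \textbf{148} (1998), 1153--1154.

\bibitem[Nar62]{Nar62}
R.~Narasimhan, \emph{The Levi problem for complex spaces, II},
Math. Ann. \textbf{146} (1962), 195--216.

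\bibitem[OAI26]{OAI26}
OpenAI, \emph{A singular normal affine surface with free tangent sheaf},
preprint, 23 September 2026, \texttt{github.com/openai/math}.

\bibitem[Ros63]{Ros63}
H.~Rossi, \emph{Vector fields on analytic spaces},
Ann. of Math. \textbf{78} (1963), 455--467.

\bibitem[SS72]{SS72}
G.~Scheja and U.~Storch, \emph{Differentielle Eigenschaften der Lokalisierungen
analytischer Algebren}, Math. Ann. \textbf{197} (1972), 137--170.

\bibitem[Sko82]{Sko82}
H.~Skoda, \emph{Prolongement des courants positifs ferm\'es de masse finie},
Invent. Math. \textbf{66} (1982), 361--376.

\bibitem[Tan75]{Tan75}
N.~Tanaka, \emph{A differential geometric study on strongly pseudo-convex
manifolds}, Kinokuniya, 1975.

\bibitem[vSS85]{vSS85}
D.~van Straten and J.~Steenbrink, \emph{Extendability of holomorphic
differential forms near isolated hypersurface singularities},
Abh. Math. Sem. Univ. Hamburg \textbf{55} (1985), 97--110.

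\bibitem[Yau81]{Yau81}
S.~S.-T.~Yau, \emph{Kohn--Rossi cohomology and its application to the complex
Plateau problem, I}, Ann. of Math. \textbf{113} (1981), 67--110.

\end{thebibliography}

\end{document}
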